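\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Excited lumps of generalized KP-I equations]{Excited lumps of generalized KP-I equations: existence for all subcritical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized KP-I equation in the plane has a solitary wave which is not a ground state, for every subcritical exponent and every order of dispersion. Such waves were known only at, or close to, the integrable case. The proof is variational and needs neither uniqueness nor nondegeneracy of the ground states. It also shows that quantization of the action forces the existence of a noncompact family of three-lump solutions.
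\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Localized traveling waves of the generalized KP-I equation solve
\begin{equation}\label{gkp}
\partial_x^2u-u+|u|^{\alpha}-\partial_x^{-2}\partial_y^2u=0\quad\text{in }\R^2 .
\end{equation}
For power nonlinearities, de Bouard and Saut \cite{BS1,BS2} constructed ground states in the range $1<\alpha<5$, and showed that this range is optimal. A basic question is whether the equation has any other localized solution.

\medskip

For $\alpha=2$ the equation is integrable, and the answer is yes. Besides the classical lump, there are rational solutions whose tau functions have degree $k(k+1)$, see \cite{PS,GPS}. Liu, Wei and Yang \cite{LWY1} proved that all decaying solutions are of this type. In \cite{LWY2} they established the nondegeneracy of a family of degree $6$, which degenerates into three lumps at the vertices of an equilateral triangle. They deduced that \eqref{gkp} has an excited state, that is, a solution other than a ground state, when $\alpha$ is close to $2$. They also remarked that such solutions seem hard to reach variationally, and asked whether they exist when $\alpha$ is far from $2$.

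\medskip

The usual multiplicity methods do not apply to this question. The nonlinearity is not odd, and there is no rotational symmetry to restore compactness. Gluing is obstructed, because the ground states are not known to be nondegenerate and their leading interaction is scale invariant. To our knowledge, the available variational multiplicity results concern variable coefficients \cite{WW,XC} or bounded domains \cite{J}.

\medskip

We shall work with a dispersion of arbitrary order $\sigma>0$:
\begin{equation}\label{main}
|\partial_x|^{\sigma}u+u+\partial_x^{-2}\partial_y^2u=|u|^{\alpha}\quad\text{in }\R^2 .
\end{equation}
The case $\sigma=2$ is \eqref{gkp}. With $\alpha=2$, the cases $\sigma=1$ and $\sigma=4$ are the KP--Benjamin--Ono and the fifth order KP-I equations. For ground states of the fractional equation see \cite{BBN}. Throughout the paper the exponent is subcritical:
\begin{equation}\label{sub}
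1<\alpha<\frac{4+3\sigma}{4-\sigma}\ \text{ if }\sigma<4,\qquad 1<\alpha<\infty\ \text{ if }\sigma\ge4 .
\end{equation}
Let $X$ be the Hilbert space of real functions with
\[
\|u\|^2=\frac1{4\pi^2}\int_{\R^2}\Big(1+|\xi_1|^{\sigma}+\frac{\xi_2^2}{\xi_1^2}\Big)|\hat u|^2d\xi<\infty .
\]
A \emph{solitary wave} is a nonzero critical point in $X$ of the action
\[
S(u)=\frac12\|u\|^2-\frac1{\alpha+1}\int_{\R^2}|u|^{\alpha}u .
\]
The least action of a solitary wave is denoted by $S_0$, and the waves with this action are the \emph{ground states}. Our main result is the following

\begin{theorem}\label{T1}
For all $\sigma>0$ and $\alpha$ satisfying \eqref{sub}, equation \eqref{main} has a solitary wave $u$ with
\[
S_0<S(u)<5S_0 .
\]
In particular, \eqref{gkp} has an excited state for every $\alpha\in(1,5)$.
\end{theorem}

Like every solitary wave, this solution is bounded and is $O((x^2+y^2)^{-1})$ at infinity. Theorem \ref{T1} is a consequence of a more precise statement. We identify $(x,y)$ with $z=x+iy$ and write $\tau_\zeta u=u(\cdot-\zeta)$.

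\begin{theorem}\label{T2}
Assume \eqref{sub}, and suppose that
\begin{equation}\tag{H}\label{H}
\text{every solitary wave with }S(u)<5S_0\text{ satisfies }S(u)\in S_0\mathbb{Z}.
\end{equation}
Then there are solitary waves $u_n$, even in $x$ and of action $3S_0$, ground states $Q_1,Q_2,Q_3$ and points $z_j^n$ such that
\[
\Big\|u_n-\sum_{j=1}^3\tau_{z_j^n}Q_j\Big\|\to0,\qquad |z_1^n-z_2^n|\to\infty,\qquad \frac{|z_j^n-z_3^n|}{|z_1^n-z_2^n|}\to1\quad(j=1,2).
\]
\end{theorem}

Indeed, if \eqref{H} fails then Theorem \ref{T1} is immediate, and if it holds then the $u_n$ are the required waves. In the integrable case the actions are $k(k+1)S_0/2$, so \eqref{H} holds. Thus the equilateral degeneration found in \cite{GPS,LWY2} is forced by the quantization of the action alone.

\medskip

Let us describe the proof. Two distant ground states repel each other along the $x$ axis and attract each other along the $y$ axis. We work with functions even in $x$. In this class a mirror pair of lumps is trapped at infinity, which gives a barrier above the level $2S_0$. Unless the waves $u_n$ exist, we deduce a barrier above $3S_0$ for three lumps. We then construct a linking of four lumps at the level $4S_0$, and show that a fifth lump undoes it strictly below $5S_0$. This is incompatible with \eqref{H}.

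The use of interactions to cross noncompact levels goes back to Bahri and Coron \cite{BC} and Bahri and Lions \cite{BL}. For $\sigma=\alpha=2$, the interaction energy \eqref{W} below underlies the balancing condition in \cite{GPS,LWY2}, whose solutions form the locus studied in \cite{AMM}.

\medskip

The paper is organized as follows. Section 2 computes the interaction of ground states. Section 3 proves a lower bound for the action near a sum of ground states, which may be degenerate. Section 4 contains the topological argument.

\section{Interaction of ground states}

We put $p=\alpha+1$, $f(u)=|u|^\alpha$, $F(u)=|u|^\alpha u/p$, $\langle z\rangle=1+|z|$ and $\one=(1,\dots,1)$. The inner product of $X$ is $\langle\cdot,\cdot\rangle$. We write $u^*(x,y)=u(-x,y)$ and $X_e=\{u\in X:u^*=u\}$. Let $K$ be the Green function of the linear part of \eqref{main}, so that
\[
\langle K*w,v\rangle=\int wv,\qquad \nabla S(u)=u-K*f(u).
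\]

\subsection{The Green function and compactness}

Set $q_*=(4+\sigma)/(4-\sigma)$ if $\sigma<4$, and $q_*=\infty$ otherwise. Then \eqref{sub} reads $2<p<2q_*$. Estimates like those in Lemmas \ref{kernel} and \ref{decay} appear in \cite{BS2,Gr,BBN}. We include the proofs, since we need uniformity and a forcing term.

\begin{lemma}\label{kernel}
We have $K\in L^q$ for $1<q<q_*$, and $|K(z)|\le C|z|^{-2}$. Moreover,
\[
K(z)=K_0(z)+o(|z|^{-2})\ \text{ as }|z|\to\infty,\qquad K_0(z)=-\frac1{2\pi}\re\frac1{z^2}.
\]
\end{lemma}

\begin{proof}
Integration in $\xi_2$ gives, for $y\neq0$,
\[
K=\frac1{2\pi}\re\int_0^\infty\frac{\xi}{\sqrt{1+\xi^\sigma}}\exp\big(-\xi\sqrt{1+\xi^\sigma}\,|y|+i\xi|x|\big)d\xi .
\]
Rotate the contour to $\xi=se^{i\pi/(4+2\sigma)}$. The integrand is then bounded by
\[
Cs(1+s)^{-\sigma/2}\exp\big(-cs|x|-cs(1+s)^{\sigma/2}|y|\big).
\]
This proves $|K|\le C|z|^{-2}$. By Minkowski's inequality,
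\[
\|K\|_{L^q}\le C\int_0^\infty s^{1-2/q}(1+s)^{-\sigma/2-\sigma/(2q)}ds,
\]
which is finite for $1<q<q_*$. Finally, substitute $s=s'/|z|$ and use dominated convergence. The leading term is $\frac1{2\pi}\re(|y|-i|x|)^{-2}=K_0$, uniformly in the direction of $z$.
\end{proof}

By Young's inequality and duality, $X\subset L^s$ for $2\le s<2q_*$. Hence $S$ is $C^2$, and $S,S',S''$ are bounded and uniformly continuous on bounded sets. Since $\hat K\to0$ at infinity, the high frequency parts of a bounded sequence in $X$ are uniformly small in $L^2$, and by interpolation in $L^p$. It follows that $X\subset L^2_{loc}$ is compact. It also follows that a bounded sequence $u_n$ tends to $0$ in $L^p$ if $\tau_{\zeta_n}u_n\rightharpoonup0$ for every sequence $\zeta_n$, because its low frequency parts then tend to $0$ uniformly.

Let $\cN=\{u\ne0:S'(u)u=0\}$ be the Nehari manifold. The next lemma is standard, compare \cite[Chapters 7, 8]{Wi}.

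\begin{lemma}\label{PS}
(a) If $S(u_n)\to c$ and $S'(u_n)\to0$, then $c$ is a finite, possibly empty, sum of actions of solitary waves. The same holds for Palais--Smale sequences of $S|_{\cN}$.

(b) $S_0=\inf_{\cN}S>0$. Up to translations and a subsequence, every minimizing sequence converges in $X$ to a ground state.
\end{lemma}

\begin{proof}
The embedding into $L^p$ gives $\inf_\cN S>0$. The identity $pS(u)-S'(u)u=(p/2-1)\|u\|^2$ shows that a Palais--Smale sequence is bounded and that $c\geq0$. If $u_n\not\to0$, then $u_n\not\to0$ in $L^p$. After translations, a subsequence therefore converges weakly and almost everywhere to a solitary wave $u$. By the Brezis--Lieb lemma, $u_n-u$ is a Palais--Smale sequence at the level $c-S(u)\le c-\inf_\cN S$. The iteration stops after finitely many steps.

On $\cN$, the derivative of $u\mapsto S'(u)u$ in the direction $u$ is $-(p-2)\|u\|^2$, which is bounded away from $0$. So the multipliers of a constrained Palais--Smale sequence tend to $0$. This proves (a), and (b) follows by Ekeland's principle.
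\end{proof}

To fix translations we use a barycenter of the kind introduced in \cite{BW}. Let $\tilde u(z)=\|u\|_{L^2(B_1(z))}$, so that $|\tilde u-\tilde v|\le\|u-v\|$. Choose $\kappa>0$ with $\max\tilde Q\ge3\kappa$ for all ground states $Q$. When $\max\tilde u>\kappa$, let $\beta(u)$ be the barycenter of the density $(\tilde u-\kappa)_+$. The map $\beta$ is continuous, and commutes with translations and with the reflection. By Lemma \ref{PS},
\[
\cG=\{Q:\ Q\text{ is a ground state and }\beta(Q)=0\}
\]
is compact. For $Q\in\cG$ and $t\ge0$ we have
\[
S(tQ)=S_0g(t),\qquad g(t)=\frac{pt^2-2t^p}{p-2}.
\]
The function $g$ attains its maximum only at $t=1$, where $g=1$ and $g''<0$. We fix $T\ge2$ with $g(T)\le-5$.

\subsection{Decay and interaction}

Let $\mathcal D$ be the dense subspace of $X$ of functions whose Fourier transform lies in $C_c^\infty(\{\xi_1\ne0\})$. In the next two lemmas, $E\subset\mathcal D$ is a finite dimensional subspace, and $\mathcal K\subset X$ is a compact set such that
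\[
\lambda(U):=U-K*f(U)\in E\quad\text{for all }U\in\mathcal K .
\]
An example is $\mathcal K=\cG$. All estimates are uniform on $\mathcal K$.

\begin{lemma}\label{decay}
For $U\in\mathcal K$ we have $|U|\le C\langle z\rangle^{-2}$ and
\[
U(z)=m(U)K_0(z)+o(|z|^{-2}),\qquad m(U):=\int_{\R^2}|U|^\alpha .
\]
The mass $m$ is continuous on $\mathcal K$.
\end{lemma}

\begin{proof}
Take $q\in(p/2,q_*)$. If $U\in L^s$ with $s\ge p$, Young's inequality lowers $1/s$ by at least $2/p-1/q>0$, until $L^\infty$ is reached. So $\mathcal K$ is bounded in $L^\infty$.

Now fix $\theta\in(2/\alpha,2)$, and take a new $q>1$ so close to $1$ that $\theta q<2$ and $(\alpha-1)q'\geq2$. The $L^{q'}$ norm $\nu_\rho$ of $|U|^{\alpha-1}$ on $\{|z|>\rho\}$ tends to $0$ as $\rho\to\infty$, uniformly on $\mathcal K$. Let $\omega=\min(\langle z\rangle^\theta,k)$ and $M=\sup\omega|U|<\infty$. Split $K*f(U)$ into the region $|z'|\le\rho$ and the two remaining regions where $4\langle z'\rangle\ge\langle z\rangle$ and where $4\langle z'\rangle<\langle z\rangle$. H\"older's inequality gives
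\[
\omega(z)|U(z)|\le C_\rho+CM\nu_\rho\Big(\|K\|_{L^q}+\langle z\rangle^{\theta-2}\big\|\langle\cdot\rangle^{-\theta}\big\|_{L^q(B_{\langle z\rangle})}\Big)\le C_\rho+CM\nu_\rho .
\]
Fix $\rho$ large and let $k\to\infty$. We obtain $f(U)\le C\langle z\rangle^{-\theta\alpha}$, where $\theta\alpha>2$. In the convolution $K*f(U)(z)$, the region $|z'|\le|z|^{1/2}$ now contributes $m(U)K_0(z)+o(|z|^{-2})$, by Lemma \ref{kernel}. The rest is $o(|z|^{-2})+O(|z|^{-\theta\alpha}\log|z|)$. Continuity of $m$ follows by dominated convergence.
\end{proof}

For $N\le5$ functions $U_j\in\mathcal K$ and distinct points $z_j$, let $r=\min_{j\ne k}|z_j-z_k|$ be the \emph{separation}, and put
\begin{equation}\label{W}
W=\frac1{2\pi}\sum_{j<k}m(U_j)m(U_k)\re\frac1{(z_j-z_k)^2}.
\end{equation}

\begin{lemma}\label{inter}
Let $V_j=\tau_{z_j}U_j$. As $r\to\infty$, uniformly for $t\in[0,T]^N$,
\begin{gather}
S\Big(\sum t_jV_j\Big)=\sum S(t_jU_j)+W+O(|t-\one|r^{-2})+o(r^{-2}),\label{i1}\\
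\Big\|f\Big(\sum t_jV_j\Big)-\sum f(t_jV_j)\Big\|_{L^2}=o(r^{-1}),\label{i2}\\
\langle V_k,\tau_{z_j}e\rangle=O(r^{-2\alpha})\|e\|\qquad(e\in E,\ j\neq k).\label{i3}
\end{gather}
\end{lemma}

\begin{proof}
Inner products of distant translates of elements of $E$ decay faster than any power. Since $U_k=K*f(U_k)+\lambda(U_k)$ and $f(U_k)\le C\langle z\rangle^{-2\alpha}$, this gives \eqref{i3}. By \eqref{i3} and Lemma \ref{decay}, for $j\ne k$,
\[
\langle V_j,V_k\rangle=\int f(V_j)V_k+O(r^{-2\alpha})=m(U_j)m(U_k)K_0(z_j-z_k)+o(r^{-2}).
\]
Let $\omega_j=\langle z-z_j\rangle^{-2}$. On the set of points closest to $z_j$ we have $\omega_k\le\omega_j$ and $\omega_k\le Cr^{-2}$ for $k\ne j$. On this set Taylor's formula gives, for $1<\gamma<\min(\alpha,2)$ and $\gamma'=\min(1,\alpha/2)$,
\begin{gather*}
\Big|F\Big(\sum t_kV_k\Big)-\sum F(t_kV_k)-\sum_{k\ne l}f(t_kV_k)t_lV_l\Big|\le Cr^{-2\gamma}\omega_j^{p-\gamma},\\
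\Big|f\Big(\sum t_kV_k\Big)-\sum f(t_kV_k)\Big|\le Cr^{-2\gamma'}\omega_j^{\alpha-\gamma'} .
\end{gather*}
Here $p-\gamma>1$, $\gamma'>1/2$ and $\alpha-\gamma'>1/2$. The second bound proves \eqref{i2}. The first shows that, up to $o(r^{-2})$, the pair $j<k$ contributes
\[
(t_jt_k-t_j^\alpha t_k-t_k^\alpha t_j)\,m(U_j)m(U_k)K_0(z_j-z_k)
\]
to the action. This proves \eqref{i1}.
\end{proof}

In particular there is $c_0>0$ such that, for $Q_j\in\cG$ and $t\in[0,T]^N$,
\begin{equation}\label{upper}
\begin{aligned}
S\Big(\sum t_j\tau_{z_j}Q_j\Big)&=S_0\sum g(t_j)+O(r^{-2}),\\
S\Big(\sum t_j\tau_{z_j}Q_j\Big)&\le NS_0+W-c_0|t-\one|^2+o(r^{-2}).
\end{aligned}
\end{equation}
Note that the masses of the ground states lie in a compact subset of $(0,\infty)$. This is where the sign of the nonlinearity is used.

\section{A lower bound near sums of ground states}

\subsection{Centers and amplitudes}

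Choose $\rho$ such that $\tilde Q<\kappa/8$ outside $B_\rho$ for all $Q\in\cG$, and put $\delta_0=\kappa/4$. Let $N\in\{2,3,4\}$, and suppose
\[
\Big\|u-\sum_{j=1}^N\tau_{\zeta_j}Q_j\Big\|<\delta_0,\qquad Q_j\in\cG,\quad|\zeta_j-\zeta_k|>10\rho .
\]
Then $\{\tilde u>\kappa\}$ is contained in the balls $B_\rho(\zeta_j)$ and meets each of them. Its division into $N$ clusters does not depend on the representation. The barycenters of $(\tilde u-\kappa)_+$ on the clusters are the \emph{centers} $z_j(u)$, and they depend continuously on $u$.

We consider those $u\in X_e$ whose centers consist of one mirror pair and $N-2$ points of the $y$ axis. We label them so that $\re z_1>0$, $z_2=-\bar z_1$, and $z_3$ is below $z_4$. Given such points, a choice of $Q_j\in\cG$ is called \emph{symmetric} if $Q_2=Q_1^*$ and $Q_j=Q_j^*$ for $j\ge3$. Let $r(u)$ be the separation of the centers, and
\[
d(u)=\min_{Q_j\in\cG}\Big\|u-\sum\tau_{z_j(u)}Q_j\Big\| .
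\]
For $\delta<\delta_0$ and $R>10\rho$, define
\[
\cU_N=\{u:d(u)\le\delta,\ r(u)\ge R\},\qquad \partial\cU_N=\{u\in\cU_N:d(u)=\delta\text{ or }r(u)=R\}.
\]
The set $\cU_N$ is closed in $X_e$, and $\cU_N\setminus\partial\cU_N$ is open.

As a substitute for nondegeneracy we use convexity in finite codimension. There are $\rho_0>0$ and a finite dimensional $E_0\subset\mathcal D$ with the following property. If $u$ is within $2\rho_0$ of a sum $\sum t_j\tau_{z_j}Q_j$ of at most four terms, with $t_j\in[0,2]$ and $Q_j\in\cG$, then
\begin{equation}\label{convex}
S''(u)[v,v]\ge\tfrac12\|v\|^2\quad\text{whenever }v\perp\tau_{z_j}E_0\text{ for all }j .
\end{equation}
Indeed,
\[
\int|f'(u)|v^2\le C\sum\int|\tau_{z_j}Q_j|^{\alpha-1}v^2+C\rho_0^{\alpha-1}\|v\|^2,
\]
and the forms $\int|Q|^{\alpha-1}v^2$ are compact on $X$, uniformly in $Q\in\cG$.

We now fix the constants in the following order. First, $\delta$ is small in terms of the quantities introduced so far. Next, $E\subset\mathcal D$ is finite dimensional and reflection invariant, contains $E_0$, and satisfies $\operatorname{dist}(Q,E)\le\delta$ for all $Q\in\cG$. Finally $R\ge R_1$, where $R_1$ is large in terms of $\delta$ and $E$. The constants in $O(\delta)$ do not depend on $E$.

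For $u\in\cU_N$ the spaces $\tau_{z_j(u)}E$ are almost orthogonal. Denote their sum by $E_z$, and decompose
\[
u=\sum_{j=1}^NP_j(u)+v,\qquad P_j(u)\in\tau_{z_j(u)}E,\quad v\perp E_z .
\]
Define
\[
u_t=\sum t_jP_j(u)+v,\qquad A_j(u)=S'(u)P_j(u),\qquad \cM_N=\{u\in\cU_N:A_j(u)=0\text{ for all }j\}.
\]
The maps $P_j,A_j$ are continuous, and $A_1=A_2$ by symmetry. If $\|u-\sum\tau_{z_j}Q_j\|\le\delta$, then
\begin{equation}\label{near}
P_j(u)=\tau_{z_j}Q_j+O(\delta),\qquad u_t=\sum t_j\tau_{z_j}Q_j+O(\delta),\qquad S(u)=NS_0+O(\delta).
\end{equation}
In particular, $S>(N-\frac14)S_0$ on $\cU_N$. There is also $c_1>0$ such that
\begin{equation}\label{concave}
S(u_t)\le S(u)-c_1|t-\one|^2\qquad\text{for }u\in\cM_N,\ t\in[0,T]^N .
\end{equation}
To see this, note that $t=\one$ is a critical point of $t\mapsto S(u_t)$. The Hessian is close to $S_0\operatorname{diag}(g''(t_j))$, so \eqref{concave} holds in a neighborhood of $\one$ independent of $\delta$. Outside this neighborhood it follows from \eqref{upper} and \eqref{near}.

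\subsection{The lower bound}

The key estimate of this section is the following

\begin{proposition}\label{lower}
For every $\eta>0$ there are $R_\eta\geq R_1$ and $\varepsilon_\eta>0$ with the following property. If $u\in\cM_N$, $r=r(u)\ge R_\eta$ and $S(u)\le NS_0+\varepsilon_\eta$, then there is a symmetric choice of $Q_j\in\cG$ such that
\[
\Big\|u-\sum\tau_{z_j(u)}Q_j\Big\|\le\eta,\qquad S(u)\ge NS_0+W-\eta r^{-2}.
\]
Here $W$ is given by \eqref{W}, with the functions $Q_j$ and the points $z_j(u)$.
\end{proposition}

\begin{proof}
It suffices to consider a sequence with $r\to\infty$ and $\limsup S(u)\le NS_0$, and to prove both estimates with $o(1)$ in place of $\eta$ along a subsequence. We omit the index.

Let $e\in E$ be within $O(\delta)$ of $sQ$, where $s\in[\frac12,\frac32]$ and $Q\in\cG$. Since $\nabla S(sQ)=(s-s^\alpha)Q$, the component of $\nabla S(e)$ orthogonal to $E$ is $O(\delta)$. By \eqref{convex}, $S$ has a unique minimizer $U(e)$ on $\{e+v:v\perp E,\ \|v\|\le\rho_0\}$. It is continuous in $e$, and
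\[
U(e)=sQ+O(\delta),\qquad\nabla S(U(e))\in E .
\]
Thus Lemmas \ref{decay} and \ref{inter} apply to a compact set containing all these $U(e)$.

Write $P_j(u)=\tau_{z_j}e_j$. For $U=U(se_j)$ we have $S'(U)U=(s^2-s^p)\|Q\|^2+O(\delta)$. Hence there is $t_j\in[\frac12,\frac32]$ such that $U_j:=U(t_je_j)$ belongs to $\cN$. In particular $S(U_j)\ge S_0$. Put $V=\sum\tau_{z_j}U_j$, and decompose
\[
u_t-V=v-\sum\tau_{z_j}(U_j-t_je_j)=w+w',\qquad w\perp E_z,\quad w'\in E_z .
\]
Since $U_j-t_je_j\perp E$, estimate \eqref{i3} gives $\|w'\|=O(r^{-2\alpha})$. Since $\nabla S(U_j)\in E$, estimate \eqref{i2} gives $S'(V)w=o(r^{-1})\|w\|$. Using \eqref{concave}, \eqref{convex} and \eqref{i1} in this order, we find
\begin{align*}
S(u)&\ge c_1|t-\one|^2+S(V+w)-o(r^{-2})\\
&\ge c_1|t-\one|^2+S(V)+\tfrac18\|w\|^2-o(r^{-2})\\
&= c_1|t-\one|^2+\tfrac18\|w\|^2+\sum S(U_j)+W(U_1,\dots,U_N)-o(r^{-2}).
\end{align*}
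Therefore $t\to\one$, $w\to0$ and $S(U_j)\to S_0$. Along a subsequence, $U_j$ converges to a ground state $Q_j$, and $u-\sum\tau_{z_j}Q_j\to0$.

Each $Q_j$ is within $O(\delta)$ of $\cG$, so $\{\tilde Q_j>\kappa\}\subset B_\rho$. Passing to the limit in the definition of $z_j(u)$ gives $\beta(Q_j)=0$. The choice is symmetric because $u\in X_e$. Finally $m(U_j)\to m(Q_j)$, so the last display gives the lower bound.
\end{proof}

\subsection{Degrees}

Let $\Psi:\cU_N\to\R^k$ be continuous. Let $G$ be a continuous map into $X_e$, defined on a $k$-cube or on the boundary of a $(k+1)$-cube. Suppose the zeros of $\Psi\circ G$ avoid $G^{-1}(\partial\cU_N)$ and the boundary of the domain. We write $\deg G$ for the Brouwer degree modulo $2$ of $\Psi\circ G$ on $G^{-1}(\cU_N\setminus\partial\cU_N)$. It is additive, and invariant under homotopies whose zeros avoid the same sets. It also has the usual cobordism property:
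\begin{equation}\label{cob}
\begin{gathered}
\text{if $G$ extends to a map of the $(k+1)$-cube into $X_e$}\\
\text{which misses }\Psi^{-1}(0)\cap\partial\cU_N,\text{ then }\deg G=0 .
\end{gathered}
\end{equation}
The degrees we need are computed from the next lemma.

\begin{lemma}\label{exact}
Fix $R$. Let $u=\sum t_j\tau_{\zeta_j}Q_j$, with symmetric data, $t\in[0,T]^N$ and $t_1=t_2$, and let the separation of the $\zeta_j$ tend to infinity. For $t$ in a fixed neighborhood of $\one$ we have $u\in\cU_N\setminus\partial\cU_N$. Whenever $u\in\cU_N$, we have $t=\one+O(\sqrt\delta)$, $z_j(u)\in B_\rho(\zeta_j)$ and
\[
A_j(u)=(t_j-t_j^\alpha)a_j+o(1),
\]
where $a_j$ lies between two positive constants.
\end{lemma}

\begin{proof}
The first assertion follows from the continuity of $\beta$. If $u\in\cU_N$, then \eqref{upper} and \eqref{near} give $t=\one+O(\sqrt\delta)$. Hence $z_j(u)\in B_\rho(\zeta_j)$ and $P_j(u)=\tau_{\zeta_j}Q_j+O(\sqrt\delta)$. By \eqref{i2}, $\nabla S(u)=\sum(t_k-t_k^\alpha)\tau_{\zeta_k}Q_k+o(1)$. We take $a_j=\langle\tau_{\zeta_j}Q_j,P_j(u)\rangle$.
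\end{proof}

\section{Linking of three and four lumps}

In this section we assume \eqref{H}. By Lemma \ref{PS}, neither $S$ nor $S|_\cN$ has a Palais--Smale sequence at a level in $(0,5S_0)\setminus S_0\mathbb Z$. The gradient flow preserves $X_e$. We therefore have the following deformation property.

\medskip
\noindent(D) \emph{Let $n\in\{2,3,4\}$ and $nS_0<b_1<b_2<(n+1)S_0$. Every compact subset of $X_e\cap\{S<(n+1)S_0\}$ can be deformed in $X_e$ into $\{S\le b_2\}$, without increasing $S$ and without moving the points where $S\le b_1$.}

\subsection{An even ground state}

\begin{lemma}\label{even}
Under \eqref{H}, the set $\cG\cap X_e$ is not empty.
\end{lemma}

\begin{proof}
Let $\cN_\varepsilon=\{u\in\cN:S(u)\le S_0+\varepsilon\}$ and $\cN^0_\varepsilon=\{u\in\cN_\varepsilon:\beta(u)=0\}$. By Lemma \ref{PS}, $\beta$ is defined on $\cN_\varepsilon$ for small $\varepsilon$, and $\cN_\varepsilon^0$ lies in an arbitrarily small neighborhood of $\cG$.

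Fix $Q\in\cG$. For two points on the $y$ axis we have $W<0$. By \eqref{upper} and continuity, there are $L$ and $b<2S_0$ such that, for all small $\varepsilon$ and all $u\in\cN^0_\varepsilon$,
\[
S(t_1u+t_2\tau_{iL}Q)\le b\ \text{ on }[0,T]^2,\qquad S(t_1u+t_2\tau_{iL}Q)<0\ \text{ if }\max(t_1,t_2)=T .
\]
Thus each ray through $(1-s)u+s\tau_{iL}Q$, $s\in[0,1]$, meets $\cN$ exactly once, at a level at most $b$. This gives a contraction of $\cN_\varepsilon^0$ inside $\cN\cap\{S\le b\}$. The gradient flow of $S|_\cN$, stopped at the level $S_0+\varepsilon$, retracts the latter set onto $\cN_\varepsilon$. The map $u\mapsto\tau_{-\beta(u)}u$ retracts $\cN_\varepsilon$ onto $\cN^0_\varepsilon$. Hence $\cN_\varepsilon^0$ is contractible.

Extending over one hemisphere at a time, we obtain for every $k$ a continuous map $\gamma:\mathbb S^k\to\cN_\varepsilon^0$ with $\gamma(-s)=\gamma(s)^*$. By the Borsuk--Ulam theorem, for every finite dimensional $E'\subset X$ there is $u\in\cN^0_\varepsilon$ with $u-u^*\perp E'$. Let $\varepsilon\to0$, and let $E'$ increase to a dense subspace. A subsequence of these $u$ converges to an element of $\cG\cap X_e$.
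\end{proof}

\subsection{Three lumps}

We first show that a mirror pair cannot be removed below the level $3S_0$.

\begin{lemma}\label{square}
Let $(Q_j,\zeta_j)_{j\le3}$ be symmetric data with sufficiently large separation, and
\[
G_0(t_2,t_3)=t_2(\tau_{\zeta_1}Q_1+\tau_{\zeta_2}Q_2)+t_3\tau_{\zeta_3}Q_3 .
\]
If $G:[0,T]^2\to X_e$ is continuous and equals $G_0$ on the boundary, then $\max S\circ G\ge3S_0$.
\end{lemma}

\begin{proof}
For a mirror pair, $W=m(Q_1)^2/(2\pi r^2)$. Apply Proposition \ref{lower} with a small $\eta<\delta$, and take $R=R_\eta$. We obtain $\varepsilon\in(0,S_0/4)$ such that
\[
S>2S_0+2\varepsilon\quad\text{on }\cM_2\cap\partial\cU_2 .
\]
Take $\Psi=A_2$. By \eqref{upper}, for large separation $S\circ G_0\le2S_0+\varepsilon$ on the side $t_3=0$, and $S\circ G_0\le S_0$ on the other three sides. These three sides miss $\cU_2$, and the first has degree $1$ by Lemma \ref{exact}. If $\max S\circ G<3S_0$, then (D) deforms $G$ into $\{S\le2S_0+2\varepsilon\}$ with fixed boundary. This contradicts \eqref{cob}.
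\end{proof}

Consider symmetric data with $N=3$. Write $\mu=m(Q_1)$, $m=m(Q_3)$, $b=|z_1-z_2|$ and $l=|z_1-z_3|$. Then
\begin{equation}\label{W3}
2\pi W=\frac{\mu^2}{b^2}+\mu m\frac{b^2-2l^2}{l^4}=\frac{\mu(\mu-m)}{b^2}+\frac{\mu m}{b^2}\Big(1-\frac{b^2}{l^2}\Big)^2 .
\end{equation}
If $\mu<m$, then $W<0$ for $b=l$. By \eqref{upper}, the map $G_0$ itself would then violate Lemma \ref{square}. Consequently,
\begin{equation}\label{mass}
\text{every }Q\in\cG\cap X_e\text{ has mass }m_*:=\min_{\cG}m .
\end{equation}

\begin{proposition}\label{three}
If the conclusion of Theorem \ref{T2} is false, then for all large $R$
\[
\inf\{S(u):u\in\cM_3,\ r(u)=R\}>3S_0 .
\]
\end{proposition}

\begin{proof}
Suppose the infimum is at most $3S_0$ for arbitrarily large $R$. Let $\eta<\delta$ be small, and take such an $R\geq R_\eta$, large enough for Lemma \ref{square}. Let $u_k\in\cM_3$ satisfy $r(u_k)=R$ and $\limsup S(u_k)\le3S_0$. For large $k$, Proposition \ref{lower} provides symmetric $Q_j^k$ with
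\[
\Big\|u_k-\sum\tau_{z_j(u_k)}Q_j^k\Big\|\le\eta,\qquad W\le2\eta R^{-2}.
\]
Since $b\le2l$, we have $b\le2R$. So \eqref{W3} and \eqref{mass} give $b/l=1+O(\sqrt\eta)$. After translation in $y$, the centers are therefore bounded in $k$.

We claim that $\liminf\|\nabla S(u_k)\|=0$. Suppose instead that $\|\nabla S(u_k)\|\ge c>0$ for large $k$. Let $G_0$ be the map of Lemma \ref{square} for the data $(Q_j^k,z_j(u_k))$. Choose a cutoff $0\le\psi\le1$ on $[0,T]^2$ which is $1$ on $B_{1/4}(\one)$ and $0$ outside $B_{1/2}(\one)$, and put
\[
G_k(t_2,t_3)=\psi\,(u_k)_{(t_2,t_2,t_3)}+(1-\psi)G_0(t_2,t_3).
\]
Outside $B_{1/4}(\one)$, \eqref{upper} and \eqref{near} show that $S\circ G_k$ is below $3S_0$ by a fixed amount. On $B_{1/4}(\one)$ we have \eqref{concave}.

Let $n_k=\nabla S(u_k)/\|\nabla S(u_k)\|\in X_e$. By uniform continuity, $S'(\cdot)n_k\ge c/2$ on a ball around $u_k$ whose radius does not depend on $k$. Subtract from $G_k$ a small fixed multiple of $n_k$, cut off to a small fixed neighborhood of $\one$. This lowers $S$ by a fixed amount near $\one$ and raises it nowhere. By \eqref{concave}, the maximum of the new map is below $3S_0$ for large $k$. This contradicts Lemma \ref{square} and proves the claim.

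A subsequence of $u_k$ now converges weakly to a critical point $u\in X_e$. It satisfies $\|u-\sum\tau_{z_j}Q_j\|\le\eta$ for some $Q_j\in\cG$ and some points with separation $R$ and $b/l=1+O(\sqrt\eta)$. Let $\eta\to0$ and $R\to\infty$, and use the compactness of $\cG$. The actions of these waves tend to $3S_0$, and by \eqref{H} they eventually equal $3S_0$. This is the conclusion of Theorem \ref{T2}, a contradiction.
\end{proof}

\subsection{Four lumps}

For $u\in\cU_4$ write $z_1=a+ib$, $z_3=i(c-l)$ and $z_4=i(c+l)$, where $a,l>0$. Define
\[
\Theta(u)=\max\Big(\frac a2,|b-c|\Big)-l,\qquad\Psi=(A_2,A_3,A_4,\Theta),\qquad Z=\Psi^{-1}(0).
\]
The equation $\Theta=0$ places the mirror pair on the boundary of a rectangle which passes through $z_3$ and $z_4$. The next lemma says that the interaction is repulsive all along it.

\begin{lemma}\label{rect}
If $\Theta=0$ and the $Q_j$ are symmetric, then $W\ge m_*^2/(10\pi r^2)$.
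\end{lemma}

\begin{proof}
By scaling and translation, let $c=0$ and $l=1$. Put $\nu=m(Q_1)/m_*\ge1$ and $\varphi(s)=(a^2-s^2)/(a^2+s^2)^2$. By \eqref{mass},
\[
\frac{2\pi W}{m_*^2}=-\frac14+\frac{\nu^2}{4a^2}+2\nu\big(\varphi(b-1)+\varphi(b+1)\big).
\]
If $|b|=1$ and $a\le2$, the bracket is at least $a^{-2}-(4-a^2)/16\ge1/4$. If $a=2$ and $|b|\le1$, both of its terms are nonnegative, and one is at least $\varphi(1)=3/25$. In both cases $a\le2$ and $r\ge a$, so
\[
\frac{2\pi W}{m_*^2}\ge\frac1{4a^2}-\frac1{100}\ge\frac1{5a^2}\ge\frac1{5r^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose the conclusion is false. Fix $\eta<\min(\delta,m_*^2/(20\pi))$, and $R\ge R_\eta$ large enough for Proposition \ref{three}. By Propositions \ref{lower} and \ref{three} and Lemma \ref{rect}, there is $\varepsilon\in(0,S_0/8)$ such that
\begin{gather}
d(u)<\delta\quad\text{if }u\in\cM_4\text{ and }S(u)\le4S_0+3\varepsilon,\label{b1}\\
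S>3S_0+\varepsilon\quad\text{on }\cM_3\cap\partial\cU_3,\label{b2}\\
S>4S_0\ \text{ on }Z,\qquad S>4S_0+3\varepsilon\ \text{ on }Z\cap\partial\cU_4 .\label{b3}
\end{gather}
Take $Q\in\cG\cap X_e$, as provided by Lemma \ref{even}. We shall construct a map of a $5$-cube which contradicts \eqref{cob}. It depends on two large constants, first $L$ and then $H$.

\medskip
\emph{Step 1. A $4$-cube which crosses $Z$.} On $I=[\frac12,5]\times[0,T]^3$ define
\[
Y(a,t)=t_2(\tau_{La}Q+\tau_{-La}Q)+t_3\tau_{-iL}Q+t_4\tau_{iL}Q,\qquad t=(t_2,t_3,t_4).
\]
The interaction of these four lumps is
\[
W=\frac{m_*^2}{2\pi L^2}w(a),\qquad w(a)=-\frac14+\frac1{4a^2}+\frac{4(a^2-1)}{(a^2+1)^2}.
\]
We have $w\le5/4$ on $[\frac12,5]$, while
\[
w(\tfrac12)=-\frac{117}{100},\qquad w(5)=\frac{24}{169}-\frac6{25}.
\]
Both values are less than $-1/20$. By \eqref{upper}, for $L$ large,
\[
S\circ Y\le4S_0+\varepsilon\ \text{ on }I,\qquad S\circ Y<4S_0\ \text{ on }\partial I .
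\]
By Lemma \ref{exact}, $\Theta(Y)=L(a/2-1)+O(1)$ whenever $Y\in\cU_4$. The same lemma shows that the linear homotopy from $\Psi\circ Y$ to $(1-t_2,1-t_3,1-t_4,a-2)$ has zeros only near $a=2$, $t=\one$, where $Y\in\cU_4\setminus\partial\cU_4$. Hence $\deg Y=1$.

Use (D) to push $Y(\partial I)$ into $\{S\le3S_0+\varepsilon\}$, and attach this deformation to $I$ as a collar. We obtain a larger $4$-cube $\hat I$ and an extension $\hat Y:\hat I\to X_e$ of $Y$. On the collar $S\circ\hat Y<4S_0$, so the collar misses $Z$. Thus
\[
\deg\hat Y=1,\qquad S\le3S_0+\varepsilon\ \text{ on the compact set }\Gamma:=\hat Y(\partial\hat I).
\]

\medskip
\emph{Step 2. The fifth lump.} The set
\[
\Omega=\{(a,t)\in I:w(a)\ge-\tfrac1{20},\ |t-\one|\le\tfrac12\}
\]
is compact in the interior of $I$. Choose a continuous $h:\hat I\to[\frac32,H]$ with $h=\frac32$ on $\Omega$ and $h=H$ on the collar. Define
\[
B(s,t_5)=\hat Y(s)+t_5\tau_{iLh(s)}Q,\qquad(s,t_5)\in\hat I\times[0,T].
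\]
We claim that $S\circ B<5S_0$. For $s\in I$, the new lump adds to $w(a)$ the quantity
\[
w_1=-\frac1{(h-1)^2}-\frac1{(h+1)^2}+\frac{2(a^2-h^2)}{(a^2+h^2)^2}\le-\frac1{(h-1)^2}.
\]
Here we used that the last fraction is at most $1/(4h^2)\le(h+1)^{-2}$. The separation is at least $L/2$. So \eqref{upper} gives, uniformly in $h\geq\frac32$,
\[
S(B)\le5S_0+\frac{m_*^2}{2\pi L^2}(w+w_1)-c_0|t-\one|^2+o(L^{-2}).
\]
On $\Omega$ we have $w+w_1\le\frac54-4$. Outside $\Omega$, either $w+w_1<-\frac1{20}$ or $|t-\one|>\frac12$. In each case the claim holds on $I\times[0,T]$ for $L$ large, independently of $H$.

Fix such an $L$. As $H\to\infty$,
\[
S(B(s,t_5))\to S(\hat Y(s))+S_0g(t_5)
\]
uniformly for $s$ in the collar. This proves the claim for $H$ large. It also gives $S\circ B\le4S_0+2\varepsilon$ on the side $\partial\hat I\times[0,T]$. Since $g(T)\le-5$, this limit and \eqref{upper} give $S\circ B<0$ on the top $t_5=T$.

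\medskip
\emph{Step 3. The side has degree zero.} We show that, for $H$ large, the image of the side misses $\cM_4\cap\partial\cU_4$. Otherwise, by \eqref{b1}, there are $H_n\to\infty$, $u_n\in\Gamma$ and $s_n\in[0,T]$ such that
\[
v_n=u_n+s_n\tau_{iLH_n}Q\in\cM_4,\qquad r(v_n)=R .
\]
We may assume $u_n\to u\in\Gamma$ and $s_n\to s$. Along a subsequence, each center of $v_n$ stays at bounded distance from $0$ or from $iLH_n$. Let $k$ be the number of centers of the second kind. Taking weak limits in $d(v_n)\le\delta$, we see that $sQ$ is within $\delta$ of a sum of $k$ ground states, and $u$ is within $\delta$ of a sum of $4-k$ ground states. Both sums have separation at least $R$. Hence
\[
kS_0+O(\delta)=S(sQ)\le S_0,\qquad(4-k)S_0+O(\delta)=S(u)\le3S_0+\varepsilon .
\]
This forces $k=1$. Since $z_1$ and $z_2$ have the same height, the escaping center is $z_4$. Then $u\in\cU_3$, and $z_j(v_n)$, $P_j(v_n)$, $A_j(v_n)$ converge to $z_j(u)$, $P_j(u)$, $A_j(u)$ for $j\le3$. So $u\in\cM_3$ and $r(u)=R$. As $S(u)\le3S_0+\varepsilon$, this contradicts \eqref{b2}.

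On the two edges $t_5=0$ and $t_5=T$ of the side we have $S\circ B\le3S_0+\varepsilon$, so they miss $\cU_4$. Therefore the homotopy
\[
\big(A_2,A_3,A_4,(1-\lambda)\Theta+\lambda\big),\qquad0\le\lambda\le1,
\]
is admissible on the side. It has no zeros at $\lambda=1$. Hence the side contributes $0$ to the degree.

\medskip
\emph{Step 4. Conclusion.} The bottom of the $5$-cube $\hat I\times[0,T]$ is $\hat Y$ and has degree $1$. The side has degree $0$, and the top misses $\cU_4$. So the restriction of $B$ to the boundary has degree $1$.

On the other hand, $S\circ B<5S_0$ everywhere, and $S\circ B\le4S_0+2\varepsilon$ on the boundary. By (D), we can deform $B$ into $\{S\le4S_0+3\varepsilon\}$ without changing it on the boundary. By \eqref{b3}, the deformed map misses $Z\cap\partial\cU_4$. Now \eqref{cob} says that the degree is $0$. This contradiction proves Theorem \ref{T2}, and with it Theorem \ref{T1}.
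\end{proof}

We close by stating what has not been proved. The argument does not determine the symmetry or the Morse index of the excited state, and does not identify it with a continuation of the degree $6$ solution of \cite{LWY2}. It gives infinitely many solitary waves only under \eqref{H}. Whether \eqref{gkp} has infinitely many for every $\alpha\in(1,5)$ remains open.

\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H. P. McKean, J. Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, Comm. Pure Appl. Math. 30 (1977), 95--148.

\bibitem{BC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BL} A. Bahri, P.-L. Lions, On the existence of a positive solution of semilinear elliptic equations in unbounded domains, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 365--413.

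\bibitem{BW} T. Bartsch, T. Weth, Three nodal solutions of singularly perturbed elliptic equations on domains without topology, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 259--281.

\bibitem{BBN} H. Borluk, G. Bruell, D. Nilsson, Lump solutions of the fractional Kadomtsev--Petviashvili equation, arXiv:2304.10257.

\bibitem{BS1} A. de Bouard, J.-C. Saut, Solitary waves of generalized Kadomtsev--Petviashvili equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 211--236.

\bibitem{BS2} A. de Bouard, J.-C. Saut, Symmetries and decay of the generalized Kadomtsev--Petviashvili solitary waves, SIAM J. Math. Anal. 28 (1997), 1064--1085.

\bibitem{GPS} K. A. Gorshkov, D. E. Pelinovsky, Yu. A. Stepanyants, Normal and anomalous scattering, formation and decay of bound states of two-dimensional solitons described by the Kadomtsev--Petviashvili equation, JETP 77 (1993), 237--245.

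\bibitem{Gr} P. Gravejat, Asymptotics of the solitary waves for the generalized Kadomtsev--Petviashvili equations, Discrete Contin. Dyn. Syst. 21 (2008), 835--882.

\bibitem{J} R. Jebari, On the high energy solitary waves solutions for a generalized KP equation in bounded domain, Ukra\"{\i}n. Mat. Zh. 74 (2022), no. 3.

\bibitem{LWY1} Y. Liu, J. Wei, W. Yang, Uniqueness of lump solutions of KP-I equation, arXiv:2309.01048.

\bibitem{LWY2} Y. Liu, J. Wei, W. Yang, Lump type solutions: Backlund transformation and spectral properties, arXiv:2312.01063.

\bibitem{PS} D. E. Pelinovsky, Yu. A. Stepanyants, New multisoliton solutions of the Kadomtsev--Petviashvili equation, JETP Lett. 57 (1993), 24--28.

\bibitem{WW} Z.-Q. Wang, M. Willem, A multiplicity result for the generalized Kadomtsev--Petviashvili equation, Topol. Methods Nonlinear Anal. 7 (1996), 261--270.

\bibitem{Wi} M. Willem, Minimax Theorems, Birkh\"auser, Boston, 1996.

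\bibitem{XC} Z. Xie, J. Chen, Multiplicity of solutions for a generalized Kadomtsev--Petviashvili equation with potential in $\R^2$, Electron. J. Differential Equations 2023, No. 48, 1--17.

\end{thebibliography}
\end{document}
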